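\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\Sone}{\mathbb S^1}

\title{Return words and eigenvalues of finitary $S$-adic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berth\'e, Cecchi Bernales and Yassawi used coboundaries to study the eigenvalues of finitary $S$-adic shifts. In the constant-length case they showed that the continuous eigenvalues are rational, and they identified the maximal equicontinuous factor. We give a short proof of this theorem, based on one estimate for return words and on the fact that $z\mapsto z^q$ expands the circle. One coprimality clause of the published statement fails for lengths that occur only finitely often; we give a counterexample and prove the corrected clause. We also give short proofs of their general conditions for continuous and measurable eigenvalues.
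\end{abstract}

\maketitle

\section{Introduction}

A recognizable $S$-adic shift comes with a nested sequence of partitions into Rokhlin towers, and the times at which an orbit comes back to a level of a tower can be read from the directive sequence. An eigenvalue is a rotation that is compatible with these times. For a primitive substitution, Host \cite{Host} expressed this compatibility by means of a \emph{coboundary}, a notion that extends the \emph{height} of Kamae and Dekking \cite{Kamae,Dekking}.

Berth\'e, Cecchi Bernales and Yassawi \cite{BCY} carried Host's formalism over to straight directive sequences. Their work culminates in \cite[Theorem 6.5]{BCY}, on finitary sequences of constant-length substitutions, with lengths $(q_n)$. It characterises the continuous eigenvalues by coboundaries, shows that they are rational, and identifies the maximal equicontinuous factor as an odometer $\Z_{\tilde h,(q_n)}$. The purpose of this article is to give a simple proof of that result, which is Theorem \ref{thm:main} below.

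The argument is as follows. We prescribe the value $\lambda^i$ at the $i$-th point of one orbit. Two visits of this orbit to the same level of a tower are separated by the image of a return word. So the prescription extends to a continuous eigenfunction as soon as $\lambda$, raised to the lengths of these images, is uniformly close to $1$ (Proposition \ref{prop:return}). In the constant-length case, expansion forces the sequence $\lambda^{q_0\cdots q_n}$ to be eventually constant whenever it converges, so that there is no error left to estimate. Its limit is a homomorphism on the group of eigenvalues, and $\tilde h$ is the order of the image. This replaces the construction of a cyclic partition from recognizability of long finite words in \cite[Theorem 4.4]{BCY}, and the Diophantine recursion in \cite[Lemma 6.2]{BCY}.

One clause has to be amended. In \cite{BCY}, $\tilde h$ is said to be coprime to every $q_n$, and Example \ref{ex:counter} shows that this can fail. We prove that $\tilde h$ divides $q-1$ for every length $q$ that occurs infinitely often. This sharpens the divisibility asserted in \cite{BCY}, and it yields the coprimality clause in every case where that clause is true (Remark \ref{rem:coprime}).

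We also reprove the general criteria of \cite{BCY}, which do not assume constant length. Theorems \ref{thm:nec} and \ref{thm:suf} contain \cite[Theorems 4.3, 4.4 and 4.7]{BCY} on continuous eigenvalues, and Theorem \ref{thm:meas} contains \cite[Theorem 5.10]{BCY} on measurable ones. Theorems \ref{thm:suf}(ii) and \ref{thm:meas} are not needed for Theorem \ref{thm:main}. No result of \cite{BCY} is used in the proofs.

The use of return words to detect eigenvalues goes back to Ferenczi, Mauduit and Nogueira \cite{FMN}; see also \cite{Solomyak} for tilings and \cite{DFM} for proper Bratteli--Vershik systems. Extending an eigenfunction from one orbit is already Host's method. The closest antecedent of Proposition \ref{prop:return} is the criterion of Frank and Sadun \cite[Theorem 4.1]{FS}, a summability condition on return vectors of fusion tilings. Taking all the return words of a level at once removes the sum.

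Several later papers generalise parts of \cite{BCY}. Mercat \cite[Theorem 4.2]{Mercat} extends the summation criterion, defining the eigenfunction by a series over prefix-suffix decompositions. Bustos-Gajardo, Ma\~nibo and Yassawi \cite{BMY} treat constant-length sequences that need not be finitary; they obtain rationality from a structure theorem for somewhere finite-to-one extensions of odometers, and then study the height. Berth\'e, Cecchi Bernales and Espinoza \cite{BCE} characterise continuous eigenvalues for all primitive recognizable sequences, by summability conditions with auxiliary correction terms, and recover rationality from this. Our proof of Theorem \ref{thm:main} needs no series, correction terms or structure theory.

The article is organised as follows. Section \ref{sec:prelim} fixes the notation and reduces the definition of a coboundary to finitely many equations. Continuous eigenvalues are treated in Section \ref{sec:cont}, measurable eigenvalues in Section \ref{sec:meas}, and the constant-length case in Section \ref{sec:const}.

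\section{Preliminaries}\label{sec:prelim}

We collect standard facts on eigenvalues in Section \ref{subsec:eig} and on $S$-adic shifts in Section \ref{subsec:sadic}. Coboundaries are discussed in Section \ref{subsec:cob}.

\subsection{Shifts and eigenvalues}\label{subsec:eig}

Let $\cA$ be a finite alphabet with at least two letters, let $T$ be the left shift on $\cA^\Z$, and let $X\subset\cA^\Z$ be a minimal shift. A number $\lambda\in\Sone$ is a \emph{continuous eigenvalue} if $f\circ T=\lambda f$ for some non-zero continuous $f:X\to\mathbb C$. By minimality we may take $|f|=1$. \emph{Measurable eigenvalues} are defined in the same way, with $f\in L^2(\mu)$ for an invariant probability measure $\mu$. Roots of unity are called \emph{rational}.

The continuous eigenvalues form a group. The maximal equicontinuous factor of $(X,T)$ is the minimal rotation with the same group of eigenvalues, which is unique up to conjugacy; see \cite[Chapter 5]{Walters}. Given positive integers $\tilde h,q_0,q_1,\dots$, we write
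\[
Q_n=q_0\cdots q_{n-1},\qquad \Z_{\tilde h,(q_n)}=\varprojlim \Z/\tilde hQ_n\Z .
\]
The group of eigenvalues of the \emph{odometer} $(\Z_{\tilde h,(q_n)},+1)$ is
\begin{equation}\label{eq:odometer}
\{\lambda\in\Sone:\ \lambda^{\tilde hQ_n}=1\text{ for some }n\}.
\end{equation}

\subsection{$S$-adic shifts and recognizability}\label{subsec:sadic}

A \emph{directive sequence} $\bs=(\sigma_n)_{n\ge0}$ is a sequence of substitutions $\sigma_n:\cA\to\cA^+$. It is \emph{finitary} if it takes finitely many values. We put
\[
\sigma_{[n,N)}=\sigma_n\circ\dots\circ\sigma_{N-1},\qquad h_n(w)=|\sigma_{[0,n)}(w)|.
\]
Let $\cL^{(n)}$ be the set of subwords of the words $\sigma_{[n,N)}(c)$, with $N>n$ and $c\in\cA$. Let $X^{(n)}\subset\cA^\Z$ be the shift defined by $\cL^{(n)}$, and let $X_\bs=X^{(0)}$.

As in \cite{BCY}, \emph{all directive sequences are assumed primitive}: for each $n$ there is $N>n$ such that every word $\sigma_{[n,N)}(c)$ contains every letter. Then $\min_a h_n(a)\to\infty$, and $X^{(n)}$ is minimal with language $\cL^{(n)}$ \cite[Section 5]{BD}. If $N-n$ can be chosen independent of $n$, then $\bs$ is \emph{strongly primitive}.

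The sequence $\bs$ is \emph{recognizable} if, for all $n$, each point of $X^{(n)}$ equals $T^k\sigma_n(y)$ for exactly one pair $(k,y)$ with $y\in X^{(n+1)}$ and $0\le k<|\sigma_n(y_0)|$. Write $B_n(a)=\{\sigma_{[0,n)}(y):y\in X^{(n)},\ y_0=a\}$. Desubstituting $n$ times shows that
\[
\cP_n=\{T^kB_n(a):\ a\in\cA,\ 0\le k<h_n(a)\}
\]
is then a partition of $X_\bs$, refined by $\cP_{n+1}$; see \cite{BSTY}. Its atoms are compact and finite in number, hence clopen. We call $T^kB_n(a)$ the $k$-th \emph{level} of the \emph{$n$-tower} of $a$.

\subsection{Straightness and coboundaries}\label{subsec:cob}

The definitions in this section come from \cite{BCY}. A word is \emph{essential} if it lies in $\cL^{(n)}$ for infinitely many $n$, and \emph{fully essential} if it does so for all $n$. The sequence $\bs$ is \emph{straight} if the one-sided \emph{limit word} $\boldsymbol a=\lim_n\sigma_{[0,n)}(a)$ exists for each letter $a$. A \emph{transition word} from $a$ to $b$ in $\cL^{(n)}$ is a word $w$ with first letter $a$ such that $wb\in\cL^{(n)}$. When $a=b$ it is a \emph{return word}. A return word may contain its first letter any number of times.

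\begin{definition}[Coboundary]
Let $\bs$ be straight. A morphism $h:\cA^*\to\Sone$ is a \emph{coboundary} if there is a map $\bar f:\cA\to\Sone$ such that
\begin{itemize}
\item $\bar f(a)=\bar f(b)$ whenever $\boldsymbol a=\boldsymbol b$, and
\item $\bar f(b)=\bar f(a)\lim_kh(w_k)$ whenever $n_k\to\infty$, each $w_k$ is a transition word from $a$ to $b$ in $\cL^{(n_k)}$, and the limit exists.
\end{itemize}
It is a \emph{weak coboundary} if the second condition is only required for sequences $(w_k)$ of bounded length.
\end{definition}

The two notions coincide.

\begin{lemma}\label{lem:cob}
The second condition, in either its weak or its strong form, is equivalent to
\begin{equation}\label{eq:cob}
\bar f(b)=\bar f(a)h(a)\quad\text{for every essential two-letter word }ab.
\end{equation}
If it holds, then for all large $n$ we have $h(w)=1$ for every return word $w$ in $\cL^{(n)}$.
\end{lemma}

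\begin{proof}
The weak form, applied with $w_k=a$, gives \eqref{eq:cob}. Assume \eqref{eq:cob}. For large $n$, all two-letter words of $\cL^{(n)}$ are essential. Multiplying \eqref{eq:cob} along $wb$ then gives $\bar f(b)=\bar f(a)h(w)$ for every transition word $w$ from $a$ to $b$ in $\cL^{(n)}$. This implies the strong form and the last assertion.
\end{proof}

\begin{example}\label{ex:running}
Our running example is $\bs=(\rho,\theta,\theta,\dots)$, where
\[
\rho:\ a\mapsto aa,\ b\mapsto ba,\ c\mapsto ca,\qquad
\theta:\ a\mapsto aba,\ b\mapsto bac,\ c\mapsto cab .
\]
The substitution $\theta$ is borrowed from \cite[Section 6.1]{BCY}. This sequence is finitary and primitive. It is straight, as the image of each letter begins with that letter, and $ab$ is fully essential. For $n\ge1$, the two-letter words of $\cL^{(n)}$ are $ab,ac,ba,ca$.

The words $\theta^m(a)b$ and $\theta^m(a)c$ lie in $\cL^{(1)}$ for all $m$, so the minimal shift $X^{(1)}$ is aperiodic. By Moss\'e's theorem \cite{Mosse}, a primitive aperiodic substitution is recognizable; this applies to $\theta$. In $\rho(y)=\cdots y_0\,a\,y_1\,a\cdots$, any occurrence of $b$ locates the cutting points, and these determine $y$. Hence $\bs$ is recognizable and $X_\bs$ is aperiodic.
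\end{example}

\section{Return words and continuous eigenvalues}\label{sec:cont}

In Section \ref{subsec:crit} we characterise continuous eigenvalues by return words. In Section \ref{subsec:cobeig} we relate them to coboundaries.

\subsection{A criterion}\label{subsec:crit}

Let $f$ be a continuous eigenfunction. We have $|f(x)-f(x')|=|f(T^kx)-f(T^kx')|$ for all $k$. Taking $k=\lfloor\ell/2\rfloor$ and using uniform continuity, we get
\begin{equation}\label{eq:modulus}
\omega(\ell):=\sup\{|f(x)-f(x')|:\ x_{[0,\ell)}=x'_{[0,\ell)}\}\longrightarrow0\qquad(\ell\to\infty).
\end{equation}
Thus $f$ is a continuous function of the right half $x_{[0,\infty)}$ alone. This observation is Petersen's; see \cite[Proposition 2.1]{BCY}.

\begin{proposition}\label{prop:return}
For $\lambda\in\Sone$, let
\[
\delta_n=\sup\{|\lambda^{h_n(w)}-1|:\ w\text{ is a return word in }\cL^{(n)}\}.
\]
If $\lambda$ is a continuous eigenvalue of $X_\bs$, then $\delta_n\to0$. The converse holds if $\bs$ is recognizable.
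\end{proposition}

\begin{proof}
Let $f$ be an eigenfunction with $|f|=1$, and let $w$ be a return word to $a$ in $\cL^{(n)}$. Take $y\in X^{(n)}$ beginning with $wa$, and let $x=\sigma_{[0,n)}(y)$. Both $x$ and $T^{h_n(w)}x$ begin with $\sigma_{[0,n)}(a)$. So $|\lambda^{h_n(w)}-1|\le\omega(h_n(a))$, and $\delta_n\to0$.

Conversely, fix $u\in X_\bs$, and suppose that $T^iu$ and $T^ju$, with $i<j$, lie in the same atom $T^kB_n(a)$. Write $T^{i-k}u=\sigma_{[0,n)}(y)$ with $y\in X^{(n)}$ and $y_0=a$, and write $j-i=h_n(y_{[0,m)})+k'$ with $0\le k'<h_n(y_m)$. Then $T^{j-k}u$ lies in both $T^{k'}B_n(y_m)$ and $B_n(a)$, so $k'=0$ and $y_m=a$. Hence $y_{[0,m)}$ is a return word, and
\[
|\lambda^i-\lambda^j|\le\delta_n .
\]
Since the partitions $\cP_n$ are clopen and $\delta_n\to0$, the map $T^iu\mapsto\lambda^i$ is well defined and uniformly continuous. The orbit of $u$ is dense, so this map extends to a continuous eigenfunction.
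\end{proof}

\begin{example}\label{ex:i}
In Example \ref{ex:running}, for $n\ge1$, every return word $w$ in $\cL^{(n)}$ has even length, and $h_n(w)=2\cdot3^{n-1}|w|$. So $e^{2\pi i/4}$ is a continuous eigenvalue.
\end{example}

\subsection{Coboundaries and continuous eigenvalues}\label{subsec:cobeig}

We begin with the necessary condition.

\begin{theorem}\label{thm:nec}
Let $\bs$ be straight and let $\lambda$ be a continuous eigenvalue. If $ab$ is a fully essential two-letter word, then $h(a)=\lim_n\lambda^{h_n(a)}$ exists. If this limit exists for every letter $a$, then $h$ is a coboundary.
\end{theorem}

\begin{proof}
Let $f$ be an eigenfunction with $|f|=1$. By \eqref{eq:modulus} we may set $\bar f(a)=f(\boldsymbol a)$. Let $ab$ be essential. For each $n$ such that $ab\in\cL^{(n)}$, take $x^{(n)}\in X_\bs$ beginning with $\sigma_{[0,n)}(ab)$. Along these $n$,
\[
\lambda^{h_n(a)}=\frac{f(T^{h_n(a)}x^{(n)})}{f(x^{(n)})}\longrightarrow\frac{\bar f(b)}{\bar f(a)} .
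\]
This gives the first assertion, and also \eqref{eq:cob} when the limits exist.
\end{proof}

The sufficient conditions do not require straightness or aperiodicity.

\begin{theorem}\label{thm:suf}
Let $\bs$ be recognizable. Let $h:\cA^*\to\Sone$ be a morphism which, for all large $n$, equals $1$ on the return words in $\cL^{(n)}$; by Lemma \ref{lem:cob}, any weak coboundary will do. Then $\lambda\in\Sone$ is a continuous eigenvalue in each of the following cases.
\begin{enumerate}
\item[(i)] For each letter $a$, $\lambda^{h_n(a)}=h(a)$ for all large $n$. This holds in particular if $\lambda$ is rational and $\lambda^{h_n(a)}\to h(a)$ for each $a$.
\item[(ii)] The sequence $\bs$ is finitary, and $\sum_n|\lambda^{h_n(a)}-h(a)|<\infty$ for each letter $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:return}. In case (i), $\delta_n=0$ for large $n$.

In case (ii), consider the morphisms $\chi_n(w)=\lambda^{h_n(w)}/h(w)$. Put $\varepsilon_n=\max_a|\chi_n(a)-1|$ and $K=\max_{n,a}|\sigma_n(a)|$. If $\sigma_n=\tau$ infinitely often, then passing to the limit in $\lambda^{h_{n+1}(a)}=\lambda^{h_n(\tau(a))}$ gives $h=h\circ\tau$. Hence $\chi_n\circ\sigma_n=\chi_{n+1}$ for all large $n$.

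A proper prefix $p$ of $\sigma_{[n,N)}(c)$ has the form $\sigma_n(p')v$, where $p'$ is a proper prefix of $\sigma_{[n+1,N)}(c)$ and $|v|<K$. For large $n$ we get $\chi_n(p)=\chi_{n+1}(p')\chi_n(v)$, and so, by induction on $N-n$,
\[
|\chi_n(p)-1|\le K(\varepsilon_n+\dots+\varepsilon_{N-1}).
\]
If $w$ is a return word in $\cL^{(n)}$, then some $\sigma_{[n,N)}(c)$ has proper prefixes $p$ and $pw$. For large $n$ we have $\lambda^{h_n(w)}=\chi_n(w)=\chi_n(pw)/\chi_n(p)$. Therefore $\delta_n\le2K\sum_{k\ge n}\varepsilon_k\to0$.
\end{proof}

\section{Measurable eigenvalues}\label{sec:meas}

In this section we prove the necessary condition of \cite[Theorem 5.10]{BCY}. As there, the martingale idea comes from Cortez, Durand, Host and Maass \cite{CDHM}. We compare two passages through a tower directly, and do so in all towers at once. This makes the theory of exact finite rank unnecessary.

Call a transition word from $a$ \emph{strict} if it contains $a$ only once; the strict transition words of \cite{BCY} have this property. For letters with $\boldsymbol a=\boldsymbol b$, hypotheses (a) and (b) below are two of the three conditions that define \emph{strong straightness} in \cite{BCY}.

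\begin{theorem}\label{thm:meas}
Let $\bs$ be finitary, strongly primitive and recognizable, and let $a,b\in\cA$. Suppose that
\begin{enumerate}
\item[(a)] for each $n$, the words $\sigma_n(a)$ and $\sigma_n(b)$ have the same first letter;
\item[(b)] there is $s$ such that, for each $n$, every two-letter word of $\cL^{(n)}$ occurs in some $\sigma_{[n,n+s)}(c)$.
\end{enumerate}
For each $n$, let $w_n$ be a strict transition word from $a$ to $b$ in $\cL^{(n)}$. Then every measurable eigenvalue $\lambda$ of $(X_\bs,T,\mu)$ satisfies $\sum_n|\lambda^{h_n(w_n)}-1|^2<\infty$.
\end{theorem}

\begin{proof}
Let $f$ be an eigenfunction and let $f_n=\mathbb E(f\mid\cP_n)$. The norms $\|f_n\|_2$ are non-decreasing and bounded. They are not all zero. Indeed, $\int_{[v]}f\,d\mu\ne0$ for some cylinder $[v]$, and $[v]$ is a union of atoms of $\cP_n$ outside the top $|v|$ levels of the $n$-towers. These levels have total measure at most $|v|/\min_ch_n(c)$, which tends to $0$.

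Choose $r$ such that every word $\sigma_{[n,n+r)}(c)$ contains every letter. By strictness, $w_nb$ occurs in the image under $\sigma_{[n,n+r)}$ of a two-letter word of $\cL^{(n+r)}$. By (b), it therefore occurs in $\sigma_{[n,N)}(c)$ for \emph{every} $c$, where $N=n+R$ and $R=2r+s$.

Take $n>r$, put $\ell=h_n(w_n)$, and let $e$ be the common first letter of $\sigma_{n-1}(a)$ and $\sigma_{n-1}(b)$. The occurrence of $w_nb$ gives, in each $N$-tower, two runs of $h_{n-1}(e)$ consecutive levels that climb the $(n-1)$-tower of $e$, the second starting $\ell$ levels above the first. Let $S$ be the union of the first runs. On $S$ we have $f_{n-1}\circ T^\ell=f_{n-1}$ and $f_N\circ T^\ell=\lambda^\ell f_N$. So $g=f_N-f_{n-1}$ satisfies
\[
g\circ T^\ell-g=(\lambda^\ell-1)f_N\quad\text{on }S.
\]
With $K=\max_{m,c}|\sigma_m(c)|$, we have $h_{n-1}(e)\ge\max_ch_{n-1-r}(c)\ge\kappa\max_ch_N(c)$, where $\kappa=K^{-(R+r+1)}$. Thus $S$ fills a proportion at least $\kappa$ of each $N$-tower. As $|f_N|$ is constant on each $N$-tower,
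\[
\kappa\,|\lambda^\ell-1|^2\,\|f_N\|_2^2\le4\|g\|_2^2=4\bigl(\|f_{n+R}\|_2^2-\|f_{n-1}\|_2^2\bigr).
\]
The right-hand sides have a finite sum by telescoping, and the result follows.
\end{proof}

\section{The constant-length $S$-adic case}\label{sec:const}

We now suppose that each $\sigma_n$ has constant length $q_n\ge2$, so that $h_n(a)=Q_n$ for every letter $a$. We prove the main theorem in Section \ref{subsec:main} and discuss the integer $\tilde h$ in Section \ref{subsec:height}.

\subsection{Eigenvalues and constant coboundaries}\label{subsec:main}

The following lemma takes the place of \cite[Lemma 6.2]{BCY}. It rests on the familiar fact that the fixed points of $z\mapsto z^q$ on $\Sone$ are repelling.

\begin{lemma}\label{lem:expand}
Let $(q_n)$ be bounded and let $\lambda\in\Sone$. If $\lambda^{Q_n}\to h$, then $\lambda^{Q_n}=h$ and $h^{q_n-1}=1$ for all large $n$.
\end{lemma}

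\begin{proof}
If $q_n=q$ infinitely often, then $\lambda^{Q_{n+1}}=(\lambda^{Q_n})^{q_n}$ gives $h=h^q$ in the limit. So for large $n$ we have $h^{q_n}=h$, and $z_n=\lambda^{Q_n}/h$ satisfies $z_{n+1}=z_n^{q_n}$. Since $z_n\to1$, for large $n$,
\[
|z_{n+1}-1|=|z_n-1|\,|1+z_n+\dots+z_n^{q_n-1}|\ge|z_n-1| .
\]
A non-negative sequence that is eventually non-decreasing and tends to $0$ is eventually $0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\bs$ be a straight constant-length directive sequence, with lengths $q_n\ge2$, that has a fully essential word of length two.
\begin{enumerate}
\item[(i)] If $\lambda$ is a continuous eigenvalue of $X_\bs$, then $h=\lim_n\lambda^{Q_n}$ exists, and the morphism sending every letter to $h$ is a coboundary.
\end{enumerate}
Suppose moreover that $\bs$ is finitary and recognizable.
\begin{enumerate}
\item[(ii)] If $\lambda\in\Sone$ and $h=\lim_n\lambda^{Q_n}$ exists and defines a coboundary, then $\lambda$ is a continuous eigenvalue. In particular, so is every $Q_m$-th root of unity.
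\item[(iii)] All continuous eigenvalues are rational. The maximal equicontinuous factor of $(X_\bs,T)$ is $(\Z_{\tilde h,(q_n)},+1)$, for an integer $\tilde h$ that divides $q-1$ for every $q$ occurring infinitely often in $(q_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{thm:nec}, since $h_n(a)$ does not depend on $a$. Part (ii) follows from Lemma \ref{lem:expand} and Theorem \ref{thm:suf}(i); for a $Q_m$-th root of unity, take $h=1$ and $\bar f\equiv1$.

For (iii), let $\Lambda$ be the group of continuous eigenvalues. By (i),
\[
\varphi:\Lambda\to\Sone,\qquad\varphi(\lambda)=\lim_n\lambda^{Q_n},
\]
is a homomorphism. By Lemma \ref{lem:expand}, its values are $(q-1)$-th roots of unity for every $q$ that occurs infinitely often. So its image is cyclic, of an order $\tilde h$ that divides all these $q-1$. It remains to check that $\Lambda$ is the group \eqref{eq:odometer}.

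If $\lambda\in\Lambda$, then $\lambda^{\tilde hQ_n}=\varphi(\lambda)^{\tilde h}=1$ for large $n$, by Lemma \ref{lem:expand}. Conversely, suppose that $\lambda^{\tilde hQ_n}=1$. Choose $\nu\in\Lambda$ such that $\varphi(\nu)$ has order $\tilde h$, and increase $n$ so that $\nu^{Q_n}=\varphi(\nu)$. Then $\lambda^{Q_n}=\nu^{jQ_n}$ for some $j$. Thus $\lambda\nu^{-j}\in\Lambda$ by (ii), and $\lambda\in\Lambda$.
\end{proof}

The Cobham-type result \cite[Corollary 6.9]{BCY} can be read from \eqref{eq:odometer}. For a prime $p$, all the numbers $e^{2\pi i/p^k}$ are continuous eigenvalues if and only if $p$ divides infinitely many $q_n$. The set of such primes is therefore a conjugacy invariant.

\subsection{Height}\label{subsec:height}

We compare Theorem \ref{thm:main}(iii) with \cite[Theorem 6.5]{BCY}. There, $\tilde h$ is asserted to divide the product of the numbers $q-1$ over the distinct lengths $q$, and to be coprime to every $q_n$. The first assertion is weaker than ours. The second does not always hold.

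\begin{example}\label{ex:counter}
The sequence of Example \ref{ex:running} satisfies all the hypotheses of \cite[Theorem 6.5]{BCY}, with lengths $2,3,3,\dots$. By Example \ref{ex:i} it has a continuous eigenvalue of order $4$. If $\tilde h$ is odd, then \eqref{eq:odometer} has no element of order $4$. So no $\tilde h$ coprime to $q_0=2$ gives the maximal equicontinuous factor. Theorem \ref{thm:main} gives $\tilde h=2$.
\end{example}

\begin{remark}\label{rem:coprime}
Our $\tilde h$ is coprime to every length that occurs infinitely often. So it is coprime to all $q_n$ if each substitution occurs infinitely often, and more generally if $\bs$ is \emph{torsion-free} in the sense of \cite{BMY}, that is, if a prime dividing one length divides infinitely many.

Suppose now that the maximal equicontinuous factor is $\Z_{m,(q_n)}$ for some $m$ coprime to all $q_n$. Then $\varphi^m\equiv1$, and $\varphi(e^{2\pi i/m})$ has order $m$, so $m=\tilde h$. Thus Theorem \ref{thm:main} gives the original statement whenever that statement is true.
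\end{remark}

\begin{remark}
Proposition \ref{prop:return} also gives a short proof of the fact, known from \cite{BMY,BCE}, that rationality requires none of the additional hypotheses of Theorem \ref{thm:main}. Let $\bs$ be any primitive constant-length sequence on $d$ letters, and let $\lambda=e^{2\pi it}$ be a continuous eigenvalue. Write $\|\cdot\|$ for the distance to $\Z$, and put $\varepsilon=1/(2d+2)$. Fix $n$ such that $\|tQ_n|w|\,\|\le\varepsilon$ for every return word $w$ in $\cL^{(n)}$.

If one of these distances were non-zero, some multiple $m$ of $|w|$ would satisfy $\varepsilon<\|tQ_nm\|\le2\varepsilon$. Then $\|tQ_njm\|>\varepsilon$ for $1\le j\le d$. But for $y\in X^{(n)}$, two of the letters $y_0,y_m,\dots,y_{dm}$ are equal, so one of these $jm$ is the length of a return word, a contradiction. Hence $\lambda^{Q_n|w|}=1$ for every return word $w$ in $\cL^{(n)}$.
\end{remark}

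\end{document}
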